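# Kähler duality and projectively induced Kähler–Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact Kähler–Einstein manifold immersed holomorphically and isometrically in a finite-dimensional projective space is Hermitian symmetric if it has a holomorphic involution with an isolated fixed point. There is no restriction on dimension or codimension. This proves the conjecture of Loi, Mossa and Zuddas on Kähler–Einstein metrics with a Kähler dual, once its conclusion is read on the completion, as it must be. It also shows that one of their two projective hypotheses is not needed for the metric to be symmetric.

## 1. Introduction

All manifolds are connected and of positive dimension. Let $g$ be a real-analytic Kähler metric near $0\in\mathbb C^n$, and let $D(z,\bar z)$ be its Calabi diastasis at $0$ [Ca]. If
$$D^*(z,\bar z)=-D(z,-\bar z)$$
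is real, it is the diastasis of a Kähler metric $g^*$, the *Kähler dual* of $g$.

We use the terminology of Loi, Mossa and Zuddas [LMZ]. An *exact domain* $(U,g)$ is a domain containing $0$ on which $D$ is a potential for $g$ and beyond which $D$ does not extend. A metric is *finitely* (resp. *infinitely*) *projectively induced* if it is the pull-back of the Fubini–Study metric under a full holomorphic map to $\mathbb{CP}^N$ with $N<\infty$ (resp. $N=\infty$). For dual exact domains $(U,g)$, $(U^*,g^*)$ and a number $\alpha>0$, consider two conditions.

* **(a)** $(U,\alpha g)$ is open and dense in a complete, infinitely projectively induced Kähler manifold, a *Fubini–Study completion*.
* **(b)** $(U^*,\alpha g^*)$ is open and dense in a compact, finitely projectively induced Kähler manifold.

### Previous results

The question studied in [LMZ] is whether (a) and (b) characterize bounded symmetric domains. Their Theorem 1.1 answers yes for one explicit family of metrics on Cartan–Hartogs domains, and their Theorem 1.2 gives non-Einstein counterexamples. Their Theorem 1.3 shows that a classical flag manifold with a dual in its standard coordinates is symmetric. Their **Conjecture A** asserts that the answer is yes for every Kähler–Einstein metric $g$, and they suspect that (a) is then superfluous.

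They derive Conjecture A from two other conjectures. The main one is the homogeneity conjecture [LZ]: a compact, finitely projectively induced Kähler–Einstein manifold is a flag manifold. To my knowledge it is open. The principal known cases are:

* codimension at most two (Smyth [Sm], Chern [Ch], Tsukada [Ts]);
* complete intersections (Hano [Han]);
* surfaces (Caibăr–Loi [CL], 2026);
* toric manifolds (Huang [Hua], 2026, after partial results of Arezzo–Loi–Zuddas, Manno–Salis and Di Scala–Sombra [DS]).

In the local problem, Salis [Sa] proved in 2026 that a nonzero local holomorphic Killing field forces the Einstein constant of a finitely projectively induced metric to be positive.

### New results

**Theorem 1.** *Let $(M,g)$ be a compact, finitely projectively induced Kähler–Einstein manifold. The following are equivalent.*

1. *$g$ has a Kähler dual in some holomorphic chart centred at some point.*
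2. *$M$ has a holomorphic involution with an isolated fixed point.*
3. *$(M,g)$ is a Hermitian symmetric space of compact type.*

The involution need not be an isometry, and it may have other fixed components of positive dimension. Every compact toric manifold satisfies (2): take the element $(-1,\dots,-1)$ of the torus in a chart around a fixed point. So Theorem 1 contains the toric case of the homogeneity conjecture, with a group of order two in place of the torus. It also applies to manifolds with finite automorphism group, such as Fermat hypersurfaces of odd degree $\ge3$, where one exchanges two coordinates.

**Theorem 2.** *Let $(U,g)$ be a Kähler–Einstein exact domain with a Kähler dual. Assume (b), or only the weaker condition*

* **(b′)** *$g$ has negative Einstein constant, and a positive multiple of $g^*$ is finitely projectively induced near $0$.*

*Then $g$ is locally holomorphically isometric to $(\mathcal B,c\,g_{\mathcal B})$, where $\mathcal B$ is a bounded symmetric domain, $g_{\mathcal B}$ is its Bergman metric and $c>0$. If $g$ is complete, then $(U,g)\cong(\mathcal B,c\,g_{\mathcal B})$. If (a) holds, then the Fubini–Study completion is $(\mathcal B,\alpha c\,g_{\mathcal B})$.*

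This settles Conjecture A. Passing to the completion cannot be avoided: with badly chosen coordinates, the definitions allow $U$ to be a slit hyperbolic disc (Remark 9).

**Corollary 3.** *A finitely projectively induced Kähler–Einstein germ whose diastasis is invariant under $z\mapsto e^{i\theta}z$ is a germ of a Hermitian symmetric space of compact type.*

The Einstein condition cannot be dropped from Theorem 2, by [LMZ, Theorem 1.2]. The projective hypothesis on $g^*$ cannot be dropped either, as the non-homogeneous Einstein Cartan–Hartogs domains in [LMZ] show. We do not prove the homogeneity conjecture in general, nor the extremal variant of Conjecture A suggested in [LMZ].

### Method

We realize the dual metric on a Stein domain $\Omega\subset M$ and polarize it to a meromorphic tensor $\Gamma$ on $M\times\overline M$. A pseudoconvexity argument and a degree count show that $\Gamma^{-1}$ has no pole along the divisors that bound $\Omega$ (Sections 5 and 6). The Einstein equation then shows that there are no other divisors to consider. Hence $\Gamma^{-1}$ is holomorphic, and it supplies vector fields that span $TM$.

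## 2. Preliminaries

We write $\mathrm{Ric}_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g$. Besides standard facts about Fano manifolds, pseudoconvexity and semialgebraic sets, we use the following results.

**(T1)** (Hulin [Hu1, Hu2].) A compact, finitely projectively induced Kähler–Einstein manifold has positive Einstein constant. A finitely projectively induced Kähler–Einstein germ of dimension $\ge2$ extends to a complete, finitely projectively induced Kähler–Einstein manifold.

**(T2)** Let $M$ be a Kähler–Einstein Fano manifold and $I$ its group of holomorphic isometries. Then $\mathrm{Aut}^0(M)$ is reductive with maximal compact subgroup $I^0$ (Matsushima [Ma]). Moreover $I$ meets every component of $\mathrm{Aut}(M)$, by the uniqueness theorem of Bando and Mabuchi [BM].

**(T3)** (Hartogs [Har].) Let $\Delta$ be the unit disc. If $f:\Delta^{n-1}\to\Delta$ is continuous and the complement of its graph in $\Delta^n$ is pseudoconvex, then $f$ is holomorphic.

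**(T4)** (Hartogs; see [Hö, §2.6].) Let $W\subset\mathbb C^2$ be a pseudoconvex open set containing $V\times\{0\}$, where $V\subset\mathbb C$ is a domain. Let $\delta(w)\in(0,\infty]$ be the largest radius such that $\{w\}\times\{|s|<\delta(w)\}\subset W$. Then $-\log\delta$ is subharmonic or identically $-\infty$ on $V$.

A holomorphic germ is *algebraic* if its graph lies in an algebraic set of the same dimension. Algebraic germs are closed under arithmetic operations, composition, differentiation, conjugation of coefficients and the implicit function theorem.

**Lemma 4.** *A germ $g$ has a Kähler dual if and only if $\sigma(z)=-z$ is an isometry. In that case the dual is intrinsic to the pointed germ, $g^{**}=g$, and $\mathrm{Ric}(g)=\lambda g$ implies $\mathrm{Ric}(g^*)=-\lambda g^*$.*

*Proof.* The conjugate of $D(z,-\bar z)$ is $D(-z,\bar z)$. So $D^*$ is real exactly when $D(-z,-\xi)=D(z,\xi)$. By uniqueness of the diastasis, this says that $\sigma$ is an isometry. Then $\sigma$ is the geodesic symmetry, so the expression $D^*=-D(z,\overline{\sigma z})$ is intrinsic. The remaining claims follow from $g^*_{i\bar j}(z,\xi)=g_{i\bar j}(z,-\xi)$. ∎

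This restates the parity criterion of [LMZ, §4]. It shows that a metric with a dual has $\nabla R=0$ at the origin, so a homogeneous metric with a dual is locally symmetric. Thus [LMZ, Theorem 1.3] holds for all flag manifolds and all charts. It also follows that the non-symmetric homogeneous domain in [LMZ, §5] cannot have the dual asserted there. We do not use that example.

## 3. The dual domain

In Sections 3–7, $(M,g)$ is a compact, finitely projectively induced Kähler–Einstein manifold of dimension $n$. By (T1) it is Fano. So it is projective and simply connected, and $H^1(M,\mathcal O)=0$.

In Theorem 1, (3) implies (1) by Lemma 4, using coordinates that linearize a geodesic symmetry. If (1) holds, the local isometry $-\mathrm{id}$ extends to $M$, because $M$ is complete, real-analytic and simply connected. The extension is holomorphic and involutive by analytic continuation, so (2) holds.

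It remains to prove that (2) implies (3). The group $\mathrm{Aut}(M)$ is linear algebraic, and by (T2) $I$ is a maximal compact subgroup. Every finite subgroup is therefore conjugate into $I$. So we may fix a holomorphic **isometric** involution $\sigma$ with an isolated fixed point $p$. Then $d\sigma_p=-\mathrm{id}$.

Put $X=M\times\overline M$ and $A=K_M^{-1}$. Holomorphic objects on $X$ are holomorphic in the first variable $x$ and antiholomorphic in the second variable $y$. We identify $M$ with the diagonal, a maximal totally real submanifold of $X$.

**Lemma 5.** *After rescaling $g$, there is a holomorphic section $P$ of $A\boxtimes\overline A$ on $X$, positive on the diagonal, such that $G=\partial_x\bar\partial_y\log P$ restricts to $g$ on the diagonal and $\det G=1/P$.*

For surfaces, this anticanonical kernel appears in [CL].

*Proof.* Let $F_0,\dots,F_N$ be the sections defining the immersion. Put $Q(x,y)=\sum F_j(x)\overline{F_j(y)}$ and $G_0=\partial_x\bar\partial_y\log Q$. Then $P_0=1/\det G_0$ is a meromorphic section of $A\boxtimes\overline A$, holomorphic and nonzero near the diagonal. The Einstein equation polarizes to
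$$\partial_x\bar\partial_y\log P_0=\lambda\,\partial_x\bar\partial_y\log Q,\qquad\lambda>0.$$

Let $Z$ be a component of $\operatorname{div}P_0$ or $\operatorname{div}Q$, with reduced local equation $f$. It misses the diagonal, so it is not pulled back from either factor. Hence $\partial_xf\otimes\bar\partial_yf\ne0$ generically on $Z$. Comparing double poles gives $\operatorname{ord}_ZP_0=\lambda\operatorname{ord}_ZQ\ge0$. So $P_0$ is holomorphic. Take $G=\lambda G_0$ and $P=\lambda^{-n}P_0$. ∎

Using the natural action of $\sigma$ on $A$, define
$$H=(-1)^n(\mathrm{id}\times\sigma)^*P,\qquad \Gamma=-\partial_x\bar\partial_y\log H=-(\mathrm{id}\times\sigma)^*G.$$
Then
$$\det\Gamma=1/H,\qquad H(x,\sigma x)\neq0\quad\text{for all }x\in M.\tag{1}$$
The section $P$ is Hermitian and invariant under $\sigma\times\sigma$, so $H(y,x)=\overline{H(x,y)}$. Thus $h(x)=H(x,x)$ is real and $\gamma(x)=\Gamma(x,x)$ is Hermitian. At $p$ we have $h>0$ and $\gamma=g$.

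Let $\Omega$ be the component of $\{h\ne0\}$ that contains $p$. By (1), $\gamma$ is nondegenerate on $\Omega$, hence positive definite there. So
$$\gamma=-\partial\bar\partial\log h>0,\qquad\det\gamma=1/h\qquad\text{on }\Omega.\tag{2}$$
The function $\psi(x)=\log\bigl(P(x,x)/h(x)\bigr)$ has complex Hessian $g+\gamma$ and tends to $+\infty$ at $\partial\Omega$. It is a strictly plurisubharmonic exhaustion. Therefore $\Omega$ is Stein and contains no compact curve.

Let $Y\subset X$ be the reduced divisor $\{H=0\}$. The set $\partial\Omega\subset Y$ is semialgebraic. Call an irreducible component $Z$ of $Y$ a *boundary component* if $Z\cap\partial\Omega$ has real dimension $2n-1$. Let $Y_b$ be the union of the boundary components. It is invariant under $(x,y)\mapsto(y,x)$.

## 4. The boundary has no thin part

**Lemma 6.** $\partial\Omega\subset Y_b$.

*Proof.* Otherwise $\partial\Omega\setminus Y_b$ is a nonempty, relatively open, semialgebraic subset of $\partial\Omega$ of dimension at most $2n-2$. Near a suitable point $a$, the set $\partial\Omega$ is then a smooth submanifold $S$ of real codimension at least two.

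There is a complex line that meets $T_aS$ only in $0$. Indeed, take independent real covectors $l_1,l_2$ vanishing on $T_aS$. The $(1,1)$-part of $l_1\wedge l_2$ is nonzero, so $l_1\wedge l_2$ is nonzero on some complex line.

We can therefore choose coordinates $(w,\zeta)\in\Delta^{n-1}\times\Delta$ centred at $a$ in which $S$ is the graph of a smooth function $f$, with $|f|<1/2$, over a closed submanifold $S'\subset\Delta^{n-1}$. The set $\Delta^n\setminus S$ is connected, meets $\Omega$ and misses $\partial\Omega$. So it equals $\Delta^n\cap\Omega$.

Suppose $S'$ has positive codimension. Apply the maximum principle to $\psi$ on the discs $\{w\}\times\{|\zeta|\le3/4\}$, with $w\notin S'$ tending to $0$. It bounds $\psi(w,0)$ from above, which is impossible.

So $S'=\Delta^{n-1}$, and $f$ is holomorphic by (T3). After changing coordinates and shrinking, $S=\{\zeta=0\}$. Since $h\ge0$ is smooth and vanishes on $S$,
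$$h(0,\zeta)\le C|\zeta|^2\quad\text{near }\zeta=0.\tag{3}$$

We now use the Ahlfors–Schwarz argument for volume forms. Let $u$ be smooth and strictly plurisubharmonic on $\Delta^n$ with $\det(u_{i\bar j})=e^u$. Then
$$u\le v:=\sum_j\log\frac2{(1-|z_j|^2)^2}.$$
To see this, replace $u$ by $u(tz)+2n\log t$ with $t<1$, so that $u-v$ attains a maximum. At the maximum, $e^u=\det(u_{i\bar j})\le\det(v_{i\bar j})=e^v$. Now let $t\to1$.

By (2), this applies to $u=-\log h\circ\pi+\log|\det d\pi|^2$, where $\pi$ is the universal covering of $\Delta^{n-1}\times(\Delta\setminus\{0\})$. It gives $h(0,\zeta)\ge c|\zeta|^2\log^2|\zeta|$ with $c>0$, contradicting (3). ∎

## 5. A global obstruction

The next lemma will exclude degeneration of $\gamma$ along complex curves in $\partial\Omega$. We write $\tau=\operatorname{Im}w$ and read $h$ in a local holomorphic frame of $A$.

**Lemma 7.** *There is no algebraic germ $\varphi:(\mathbb C^2_{w,\zeta},0)\to M$ with $\partial_\zeta\varphi(0)\ne0$ such that:*

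1. *$\varphi(w,\zeta)\in\Omega$ when $\tau>0$;*
2. *$h\circ\varphi=\tau^m\eta$, where $m\ge1$ is an integer and $\eta>0$ is real-analytic;*
3. *$\log\eta(w,\cdot)$ is harmonic for real $w$.*

*Proof.* Suppose that $\varphi$ exists. The hypotheses persist when the base point is moved within $\{\tau=0\}$. We do this several times, recentring each time.

**Step 1: compactifying the curves.** The graph of $\varphi$ lies in an irreducible projective surface in $\mathbb P^1\times\mathbb P^1\times M$. We may assume that the base point is a smooth point of this surface, since $\{\tau=0\}$ lies in no proper complex analytic subset. Resolve the singularities. Then $w$ and $\varphi$ are morphisms on a smooth projective surface, and we may assume that $0$ is a regular value of $w$.

Over a small disc $B$ centred at $0$, take the connected component $\mathcal C$ containing the base point. Then $w:\mathcal C\to B$ is a proper submersion whose fibres $C_w$ are connected compact Riemann surfaces. Let $d$ be the degree of $\varphi^*A$ on the fibres.

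The real-analytic hypersurface $\{\tau=0\}\subset\mathcal C$ is connected, and $\varphi^*h$ vanishes to order $m$ along an open part of it. Hence $\eta=\tau^{-m}\varphi^*h$ is a real-analytic section of $\varphi^*(A\otimes\overline A)$ on all of $\mathcal C$.

**Step 2: the real fibres.** For real $w$, hypothesis (3) gives $\eta\,\eta_{\zeta\bar\zeta}-\eta_\zeta\eta_{\bar\zeta}=0$ on an open part of $C_w$, hence on all of $C_w$. After polarization, this equation says that $\eta|_{C_w}$ is locally a product of a holomorphic and an antiholomorphic function. Being real, it is locally $\pm|f|^2$ with $f$ holomorphic. Its zeros are isolated, so the sign is always $+$.

The zeros of these functions $f$ form a divisor on $C_w$, which has degree $d$ by the Poincaré–Lelong formula. Recentre at a real $w$ where the number of distinct zeros is maximal. Let the zeros on $C_0$ be $x_1,\dots,x_\ell$, with multiplicities $\mu_i$, so that
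$$\mu_1+\dots+\mu_\ell=d.\tag{4}$$

Take small disjoint charts $(w,\zeta)$ around the $x_i$, away from the base point. For real $w$ near $0$, the total multiplicity in the $i$-th chart is $\mu_i$ by the argument principle. By maximality it is carried by a single point, namely
$$\zeta_i(w)=\frac1{2\pi\sqrt{-1}\,\mu_i}\oint\zeta\,\frac{\eta_\zeta}{\eta}\,d\zeta .$$
This is real-analytic in the real variable $w$, so it extends holomorphically. Replace $\zeta$ by $\zeta-\zeta_i(w)$, rescale, and shrink $B$. We obtain disjoint charts $B\times\{|\zeta|<2\}$ such that:

* for real $w$, the only zero of $\eta(w,\cdot)$ in each chart is $\zeta=0$;
* $\eta>0$ on the complement $\mathcal C^\circ$ of the sets $B\times\{|\zeta|<1\}$.

Put $B^+=B\cap\{\tau>0\}$. For $w\in B^+$, the set $C_w\cap\mathcal C^\circ$ is connected, $\varphi^*h$ is positive on it, and by hypothesis (1) it meets $\varphi^{-1}(\Omega)$. So it is mapped into $\Omega$.

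**Step 3: the fibres over $B^+$ leave $\Omega$ at most at the centres of the charts.** Fix one chart and put
$$T=\{(w,\zeta):w\in B^+,\ \varphi(w,\zeta)\notin\Omega\},\qquad R(w)=\max\bigl(\{0\}\cup\{|\zeta|:(w,\zeta)\in T\}\bigr).$$
Then $R\le1$. Consider the open set
$$W=\{(w,s)\in B^+\times\mathbb C:\ s=0\ \text{ or }\ (w,1/s)\notin T\}.$$
Its boundary points in $B^+\times\mathbb C$ have $|s|\ge1$. Near such a point, $W$ is the preimage of the Stein domain $\Omega$ under a holomorphic map. So $W$ is locally pseudoconvex in $B^+\times\mathbb C$, hence pseudoconvex. By (T4), $\log R$ is subharmonic or identically $-\infty$.

Let $w_0\in B$ be real and let $0<\varepsilon<1$. For $w\in B^+$ close to $w_0$, we have $\eta(w,\cdot)>0$ on the annulus $\varepsilon\le|\zeta|\le1$. This annulus is connected and meets $\mathcal C^\circ$, so it is mapped into $\Omega$. Thus $R(w)\to0$ as $w\to w_0$.

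So $\log R\le0$ tends to $-\infty$ along the diameter of the half-disc $B^+$. By the two-constants theorem, $R\equiv0$.

**Step 4: a degree count.** Fix $w\in B^+$ close to $0$. In the $i$-th chart, let $o_i$ be the vanishing order of the real-analytic function $\eta(w,\cdot)$ at $\zeta=0$. Upper semicontinuity gives $o_i\le2\mu_i$.

By Step 3 and (2), away from the centres we have $-\partial\bar\partial\log\eta=\varphi^*\gamma\ge0$ on $C_w$. This form is not identically zero. Let $\Lambda_i(t)$ be the mean of $\log\eta(w,\cdot)$ on the circle $|\zeta|=e^t$ in the $i$-th chart. It is a concave function of $t$.

The function $r^{-o_i}\eta(w,re^{\sqrt{-1}\theta})$ is real-analytic in $(r,\theta)$ and is not identically zero at $r=0$. By Weierstrass preparation it is locally a unit times a monic polynomial in $\theta$. So the integral of its logarithm in $\theta$ is bounded below as $r\to0$. Hence $\Lambda_i(t)\ge o_it-C$ as $t\to-\infty$, and concavity gives
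$$\lim_{t\to-\infty}\Lambda_i'(t)=\lim_{t\to-\infty}\frac{\Lambda_i(t)}t\le o_i\le2\mu_i.$$

Apply Stokes' theorem on $C_w$ minus the discs $|\zeta|<e^t$, and let $t\to-\infty$. With the integral taken away from the centres, (4) gives
$$0<\int_{C_w}-\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\log\eta=\frac12\sum_i\lim_{t\to-\infty}\Lambda_i'(t)-d\le\sum_i\mu_i-d=0.$$
This is a contradiction. ∎

## 6. The metric along a boundary component

Let $H_b$ be a section of $\mathcal O_X(Y_b)$ with divisor $Y_b$, and put $\Gamma_b=-\partial_x\bar\partial_y\log H_b$. The inverse $\Gamma^{-1}$ is a meromorphic section of $TM\boxtimes\overline{TM}$. By (1), it is holomorphic off $Y$.

**Proposition 8.** *Neither $\Gamma^{-1}$ nor the meromorphic function $\det\Gamma_b/\det\Gamma$ has a pole along a boundary component $Z$.*

The proof uses the Levi foliation (see [Fr]) and Segre varieties (see [We]).

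*Proof.* **Step 1: a defining function.** A complex analytic subset of $X$ of dimension $j$ meets the diagonal in real dimension at most $j$. So there is a point $a\in Z\cap\partial\Omega$ at which $Y$ is smooth.

Choose algebraic local coordinates $z$ at $a$ and the associated frame of $A$. Write $\xi$ for the conjugate coordinates on $\overline M$. Let $m=\operatorname{ord}_ZH$. Near $(a,a)$, $H$ has a holomorphic $m$-th root, which is algebraic. Since $H$ is Hermitian, a constant multiple $\rho(z,\xi)$ of this root is real on the diagonal and satisfies $H=\pm\rho^m$.

Then $\Sigma=\{\rho(z,\bar z)=0\}$ is a smooth real hypersurface, and $\Omega$ contains at least one of its two sides. After a change of sign we may assume that, near $a$,
$$h=\rho^m,\qquad\{\rho>0\}\subset\Omega.$$
Reorder the coordinates so that $r:=\rho_{\xi_n}\ne0$, and put $q_j=\rho_{\xi_j}/r$. We are free to move $a$ within $\Sigma$.

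**Step 2: the Levi leaves.** The null space of the Levi form at $b\in\Sigma$ is
$$\mathcal K_b=\{v\in T^{1,0}_bM:\ \partial\rho(v)=0,\ \partial q_j(v)=0\text{ for all }j\}.$$
Move $a$ so that $k=\dim\mathcal K_b$ is constant near $a$. The underlying real distribution is the Cauchy characteristic distribution of $\sqrt{-1}\,\partial\rho|_\Sigma$, so it is integrable. Its leaves $F_b$ are complex submanifolds of dimension $k$, and the $q_j$ are antiholomorphic on them.

We use the following consequence of power series expansion. If $f(z,\xi)$ is holomorphic and $f(z,\bar z)$ is antiholomorphic on a complex submanifold through $b$, then $f(z,\bar b)$ is constant on that submanifold near $b$. Thus $F_b$ satisfies the holomorphic equations
$$\rho(z,\bar b)=0,\qquad q_j(z,\bar b)=q_j(b,\bar b)\quad(j<n).\tag{5}$$
The common kernel of their differentials at $z=b$ is exactly $\mathcal K_b$. So any $n-k$ of them with independent differentials define $F_b$ near $b$.

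Choose a real-analytic algebraic arc $b(w)$ in $\Sigma$ with $b(0)=a$ and $\partial\rho(b'(0))\ne0$. Both $b(w)$ and $\overline{b(w)}$ extend from real $w$ to holomorphic algebraic germs. Apply the implicit function theorem to $n-k$ independent equations in (5). It gives an algebraic germ $\varphi(w,\zeta)$, with $\zeta\in\mathbb C^k$ and $\varphi(w,0)=b(w)$, such that $\varphi(w,\cdot)$ parametrizes $F_{b(w)}$ for real $w$. Replacing $w$ by $-w$ if necessary,
$$\rho\circ\varphi=\tau u,\qquad u>0\text{ real-analytic}.\tag{6}$$

Let $\beta$ be the restriction of $-\partial\bar\partial\log r(z,\bar z)$ to $\mathcal K$. Differentiating (6) in $\bar w$ at a real $w$ gives
$$\tfrac{\sqrt{-1}}2\,u=(r\circ\varphi)\sum_j(q_j\circ\varphi)\,\overline{\partial_w\varphi^j}.$$
The sum is antiholomorphic in $\zeta$. Therefore
$$-\partial_\zeta\bar\partial_\zeta\log u=\varphi(w,\cdot)^*\beta\qquad\text{for real }w.\tag{7}$$
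The construction can be made at any nearby point of $\Sigma$. So $\beta$ is Hermitian, and it defines a closed real $(1,1)$-form on each leaf. Note that the derivation of (6) and (7) remains valid if, for real $w$, the map $\varphi(w,\cdot)$ only takes values in $F_{b(w)}$.

**Step 3: $\beta$ is generically nondegenerate.** Move $a$ so that $e=\dim\ker\beta_b$ is constant near $a$, and suppose $e\ge1$. The kernel of a closed real $(1,1)$-form of constant rank is integrable, with complex leaves. So we obtain complex submanifolds $E_b\subset F_b$ tangent to $\ker\beta$.

Let $t_1,\dots,t_k$ be holomorphic coordinates on $F_b$. By the definition of $\ker\beta$, the functions $\partial_{\bar t_l}\log(r|_{F_b})$ are antiholomorphic on $E_b$. Polarizing as before, $E_b$ satisfies (5) and
$$\sum_j\bar v^j\,\frac{r_{\xi_j}}r(z,\bar b)=\sum_j\bar v^j\,\frac{r_{\xi_j}}r(b,\bar b)\qquad(v\in\mathcal K_b).\tag{8}$$
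On $\mathcal K_b$, the differential of the left side at $z=b$ is $-\beta(\cdot,\bar v)$. So the differentials of (5) and (8) have common kernel $\ker\beta_b$, and $n-e$ of these equations define $E_b$.

By Cramer's rule, $\mathcal K_{b(w)}$ has a frame that depends algebraically on $w$. The implicit function theorem therefore gives an algebraic germ $\tilde\varphi(w,\zeta)$, with $\tilde\varphi(w,0)=b(w)$, that parametrizes $E_{b(w)}$ for real $w$. Restrict $\zeta$ to a coordinate line in $\mathbb C^e$. By (6) and (7),
$$h\circ\tilde\varphi=\tau^m\tilde u^m,$$
where $\tilde u>0$ and $\log\tilde u(w,\cdot)$ is harmonic for real $w$. Points with $\tau>0$ are mapped into $\{\rho>0\}\subset\Omega$. This contradicts Lemma 7. Hence $\beta_a$ is nondegenerate, a condition that is vacuous if $k=0$.

**Step 4: a rescaled frame.** Choose a smooth frame $V_1,\dots,V_n$ of $T^{1,0}M$ near $a$ such that $V_n\rho=1$, $V_j\rho=0$ for $j<n$, and $V_1,\dots,V_k$ span $\mathcal K$ along $\Sigma$. On $\{\rho>0\}$, let $N$ be the matrix of
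$$\frac\gamma m=\frac{\partial\rho\otimes\bar\partial\rho}{\rho^2}-\frac{\partial\bar\partial\rho}\rho$$
in the frame
$$V_1,\dots,V_k,\quad\rho^{1/2}V_{k+1},\dots,\rho^{1/2}V_{n-1},\quad\rho V_n.\tag{9}$$

For $i\le k$ and $j<n$, the function $\partial\bar\partial\rho(V_i,\overline V_j)$ vanishes on $\Sigma$, so it is a smooth multiple of $\rho$. It follows that $N$ extends continuously to $\Sigma$. It also follows that the entries pairing the index sets
$$J_1=\{k+1,\dots,n-1\},\qquad J_2=\{1,\dots,k,n\}$$
are $O(\rho^{1/2})$. So $N(a)$ is block diagonal. Its $J_1$-block is minus the Levi form on a complement of its null space, and is nondegenerate.

For the $J_2$-block, take the germ $\varphi$ of Step 2 at the present point $a$, and approach $a$ along $\varphi(\sqrt{-1}\,\tau,0)$. Consider the vectors
$$\varphi_*\partial_{\zeta_1},\ \dots,\ \varphi_*\partial_{\zeta_k},\ \tau\varphi_*\partial_w.$$
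The $V_j$-components of $\varphi_*\partial_{\zeta_l}$ with $j>k$ are smooth and vanish for $\tau=0$. Also $\partial\rho(\varphi_*\partial_w)\neq0$ and $\rho\circ\varphi=\tau u$. Hence the coordinates of these $k+1$ vectors in the frame (9) converge, as $\tau\downarrow0$, to a basis of the coordinate subspace indexed by $J_2$.

By (6),
$$\varphi^*(\gamma/m)=\frac{dw\otimes d\bar w}{4\tau^2}-\partial\bar\partial\log u.$$
By (7), the Gram matrix of the $k+1$ vectors therefore converges to $\operatorname{diag}(\beta_a,1/4)$. This is nondegenerate by Step 3. So $N(a)$ is invertible.

**Step 5: conclusion.** Near $a$, both $N^{-1}$ and the vectors (9) are bounded. Hence $\gamma^{-1}$ is bounded on $\{\rho>0\}$ in the coordinates $z$.

Locally $H_b$ is $\rho$ times a unit, so $\Gamma_b-\Gamma/m$ is holomorphic near $(a,a)$. Thus $\Gamma_b$ also has a bounded matrix in the frame (9), and $\det\Gamma_b/\det\Gamma$ is bounded on $\{\rho>0\}$.

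Finally, suppose that $f/\rho^l$, with $f$ holomorphic near $(a,a)$ and $l\ge1$, is bounded on the part $\{\rho>0\}$ of the diagonal. Then $f$ vanishes on $\Sigma$, hence on its complexification $Z$, so $\rho$ divides $f$. Repeating this shows that $f/\rho^l$ is holomorphic. So $\Gamma^{-1}$ and $\det\Gamma_b/\det\Gamma$ are holomorphic near $(a,a)$. Since $Z$ is irreducible, they have no pole along $Z$. ∎

## 7. End of the proof of Theorem 1

**Step 1: $\det\Gamma_b\not\equiv0$.** Since $H^1(M,\mathcal O)=0$, we have $\mathcal O_X(Y_b)=L\boxtimes\overline{L'}$ for line bundles $L,L'$ on $M$. By (1),
$$\kappa(x)=H_b(x,\sigma x)$$
is a nowhere vanishing smooth section of $L\otimes\overline{\sigma^*L'}$. This has two consequences.

First, $L$ is globally generated, because the section $H_b(\cdot,\sigma x)$ does not vanish at $x$.

Second, $c_1(\sigma^*L')=c_1(L)$ in $H^2(M,\mathbb Z)$, so $\sigma^*L'\cong L$. Write $\kappa=f\kappa_0$, where $\kappa_0$ is a positive section of $L\otimes\overline L$ and $f$ is a nowhere vanishing complex function. The form $\partial\bar\partial\log f=d(\bar\partial f/f)$ is exact. So $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log\kappa$ represents $c_1(L)$.

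Now $\partial\bar\partial\log\kappa$ is the restriction of $-(\mathrm{id}\times\sigma)^*\Gamma_b$ to the diagonal. If $\det\Gamma_b\equiv0$, then $c_1(L)^n=0$. The morphism defined by $|L|$ then has image of dimension less than $n$. So there is an irreducible compact curve $C\ni p$ with $L\cdot C=0$.

Each section $H_b(\cdot,y)$ vanishes either identically or nowhere on $C$. Since $H_b(p,p)\ne0$, we get $H_b(x,p)\ne0$ for all $x\in C$. The symmetry of $Y_b$ gives $H_b(p,x)\ne0$, and therefore $H_b(x,x)\ne0$ for all $x\in C$. By Lemma 6, $C$ misses $\partial\Omega$. Hence $C\subset\Omega$, which is impossible because $\Omega$ is Stein.

**Step 2: $Y=Y_b$.** By (1),
$$\frac{\det\Gamma_b}{\det\Gamma}=H\det\Gamma_b.$$
The right side is holomorphic off $Y_b$. By Proposition 8, the left side has no pole along $Y_b$. So this function is holomorphic on the compact manifold $X$. It is therefore constant, and the constant is nonzero by Step 1. Consequently $H$ has no zeros off $Y_b$.

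**Step 3: homogeneity.** By Step 2 and Proposition 8, $\Gamma^{-1}$ is holomorphic on all of $X$. Fix $x\in M$. The columns of $\Gamma^{-1}(\cdot,\sigma x)$ are $n$ global holomorphic vector fields on $M$. Their determinant at $x$ is $H(x,\sigma x)\neq0$. Thus $TM$ is globally generated, and $\mathrm{Aut}^0(M)$ acts transitively.

Since $M$ is projective, the stabilizers are parabolic. By (T2) and the Iwasawa decomposition, $I^0$ also acts transitively. The conjugates of $\sigma$ by $I^0$ are holomorphic isometries that give the geodesic symmetry at every point. So $(M,g)$ is Hermitian symmetric. It is of compact type because its Ricci curvature is positive. ∎

## 8. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* By Lemma 4, $g^*$ is Einstein with the opposite constant. Under (b), the compactification is Einstein by analyticity, and its constant is positive by (T1). So (b) implies (b′).

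Assume (b′). If $n\ge2$, then (T1) and Myers' theorem extend the germ of a multiple of $g^*$ to a compact, finitely projectively induced Kähler–Einstein manifold. This germ has a Kähler dual, so the manifold is Hermitian symmetric of compact type by Theorem 1. If $n=1$, then $g^*$ has constant positive curvature, and its germ is a germ of the round $\mathbb P^1$.

In Harish-Chandra coordinates, the dual of such a symmetric Einstein metric is a multiple of the Bergman metric of the noncompact dual $\mathcal B$ (see [LMZ, §1], applied to each irreducible factor). By Lemma 4, the dual does not depend on the coordinates. Hence the germ of $g=g^{**}$ at $0$ is the germ of $(\mathcal B,c\,g_{\mathcal B})$ at $0$. By analyticity $\nabla R=0$ on $U$, and the local statement follows.

Let $D_{\mathcal B}$ be the diastasis of $c\,g_{\mathcal B}$ at $0$. It is a positive multiple of $\log\bigl(K_{\mathcal B}(z,z)/K_{\mathcal B}(0,0)\bigr)$, where $K_{\mathcal B}$ is the Bergman kernel. It vanishes only at $0$.

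Suppose $g$ is complete. Then there is a holomorphic, locally isometric covering $\pi:\mathcal B\to U$ with $\pi(0)=0$. By analytic continuation, $D\circ\pi=D_{\mathcal B}$. So $\pi^{-1}(0)=\{0\}$, and $\pi$ is an isomorphism.

Suppose instead that (a) holds. Let $\widehat U$ be the completion and $F:\widehat U\to\mathbb{CP}^\infty$ its immersion. Then $\widehat U$ is complete and locally symmetric, so there is again a covering $\pi:\mathcal B\to\widehat U$ with $\pi(0)=0$. The real-analytic function
$$x\mapsto\frac{|\langle F(x),F(0)\rangle|^2}{\|F(x)\|^2\,\|F(0)\|^2}$$
on $\widehat U$ equals $e^{-\alpha D}$ near $0$, so it pulls back to $e^{-\alpha D_{\mathcal B}}$. Again $\pi^{-1}(0)=\{0\}$, and $\pi$ is an isomorphism. ∎

*Proof of Corollary 3.* The rotations give a nonzero holomorphic Killing field, so the Einstein constant is positive by [Sa, Theorem 1.1]. This settles $n=1$. For $n\ge2$, the germ extends to a compact manifold by (T1) and Myers' theorem. Taking $\theta=\pi$ and using Lemma 4 shows that the germ has a Kähler dual. Theorem 1 now applies. ∎

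**Remark 9 (the completion is needed).** Let $S=\{te^{\sqrt{-1}\theta(t)}:t\ge1/2\}$, where $\theta$ is continuous and nowhere differentiable, with $|\theta|<1$. Let $\chi:\Delta\to\mathbb C\setminus(S\cup-S)$ be a Riemann map with $\chi(0)=0$. It is odd. Put
$$U^*=\Delta,\quad D^*=\log(1+|\chi|^2),\qquad U=\{|\chi|<1\},\quad D=-\log(1-|\chi|^2).$$
A real-analytic extension of either potential across a point of $\partial\Delta$ would extend the harmonic function $\log|\chi|$, and hence $\chi$. That would produce an analytic arc in $S$, which is impossible. At the other boundary points of $U$, the potential $D$ tends to infinity.

So these are dual Einstein exact domains, and they satisfy (a) and (b) with $\alpha=1$. But $(U,g)$ is a hyperbolic disc with two slits, and is incomplete. Conjecture A must therefore be read for complete $g$ or for the completion. Theorem 2 proves both readings.
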